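\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{The exact residual for aggregation of classifiers under low noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
We determine the minimax residual, constant included, for the aggregation of $M$ classifiers from $n$ observations under a margin assumption. It is the root of one scalar equation. This root is an upper bound for all $M$ and $n$. It is also a lower bound, up to a factor that tends to $1$ as $M\to\infty$, uniformly in $n$, in the margin assumption and in the excess risk $\Delta$ of the best classifier. For the hinge risk and Tsybakov's assumption with parameters $\kappa>1$ and $c_0$, the equation reduces asymptotically to $r^2=c_0(\Delta+r)^{1/\kappa}(\log M)/n$. A single classifier, which knows neither the margin nor $\Delta$, attains this residual in expectation and with high probability. The usual aggregate with exponential weights does not, and we compute its exact loss of efficiency.
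\end{abstract}

\section{Introduction}

Let $(X,Y)$ have distribution $\pi$ on $\cX\times\{-1,1\}$, and let $(X_i,Y_i)_{i\le n}$ be independent copies of it. We write $P$ for integration with respect to $\pi$ and $P_n$ for the empirical mean. Put $m(x)=\E[Y|X=x]$. The {\it Bayes rule} is $f^*=\sign m$, with $\sign0=1$. A {\it prediction rule} is a measurable map $f:\cX\to\{-1,1\}$, and its {\it misclassification error} is $R(f)=\Prob(Y\ne f(X))$. The {\it hinge risk} of a real valued function is $A(f)=\E(1-Yf(X))_+$. Set $R^*=R(f^*)$ and $A^*=A(f^*)$. Projection on $[-1,1]$ never increases $A$, and for $f$ with values in $[-1,1]$,
\[
A(f)=1-P(Yf),\qquad A(f)-A^*=P(|m|\,|f-f^*|).
\]
For a prediction rule, $A(f)=2R(f)$. Upper bounds below hold on any measurable space. For lower bounds we take $\cX=[0,1]$.

A {\it dictionary} is a family $\cF=\{f_1,\dots,f_M\}$, $M\ge2$, of measurable functions with values in $[-1,1]$. Its {\it bias} is $\min_\cF A-A^*$, and the {\it regret} of a function $g$ is $\cE(g)=A(g)-\min_\cF A$. Since $A$ is affine on functions with values in $[-1,1]$, the minimum over $\cF$ is also the minimum over its convex hull. Throughout,
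\[
\rho=\frac{\log M}{n}.
\]
The regret that can be guaranteed depends on the noise. The standard way to limit the noise is due to Tsybakov \cite{tsy}.

\smallskip\noindent{\bf MA($\kappa$), with $\kappa\ge1$ and constant $c_0$.} {\it Every prediction rule $f$ satisfies $P|f-f^*|\le c_0(R(f)-R^*)^{1/\kappa}$.}

\smallskip\noindent The main theorem of Lecu\'e \cite{lec06}, proved in \cite{lec07}, concerns the aggregate with exponential weights (AEW)
\[
\tilde f_n=\sum_jw_jf_j,\qquad w_j\propto\exp\Big(\sum_{i\le n}Y_if_j(X_i)\Big).
\]
It states that under MA($\kappa$), if the bias is $\Delta$, then
\begin{equation}\label{lecue}
\E\,\cE(\tilde f_n)\le C_0\Big(\sqrt{\Delta^{1/\kappa}\rho}+\rho^{\kappa/(2\kappa-1)}\Big),
\end{equation}
and that a lower bound of the same form holds with another constant. The empirical risk minimizer (ERM) satisfies (\ref{lecue}) too \cite{lec07}. The constant $C_0$ given in \cite{lec07} exceeds $10^4$, and the lower bound does not prescribe the value of $\Delta$.

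Later work under margin assumptions has mostly concerned rates for classes of finite VC dimension. Hanneke, Wang and Xu \cite{hwx} removed the logarithmic gap left in \cite{mn} when the class contains $f^*$. Bousquet and Zhivotovskiy \cite{bz} studied bounded noise when it does not. Mathiasen, Qian and Zhivotovskiy \cite{mqz} obtained the optimal bound in terms of the best risk in the class. These results all hold up to numerical constants or logarithms.

For finite dictionaries, sharp constants are known at the two ends of the scale. Without any margin assumption, the hinge residual $\sqrt{2\rho}$ comes from prediction with expert advice \cite{cb}; see Audibert \cite{aud} for constants in the statistical setting. The bound $L+\sqrt{L\log M}+\frac12\log_2M$ of \cite{cb} on the number of mistakes, where $L$ is that of the best expert, is suited to noiseless labels. We know of no result giving the minimax constant between these ends.

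We work with an assumption that covers the whole scale. Call $\varphi:[0,\infty)\to[0,1]$ a {\it margin profile} if it is concave and
\begin{equation}\label{growth}
\varphi(s+t)\ge\min\{1,\varphi(s)+t\}\qquad\text{for all }s,t\ge0.
\end{equation}
Condition (\ref{growth}) reflects the fact that $|m|\le1$.

\smallskip\noindent{\bf MA($\varphi$).} {\it Every measurable $B\subset\cX$ satisfies $P(B)\le\varphi\big(P(|m|\1_B)\big)$.}

\smallskip\noindent The profile $\varphi\equiv1$ imposes nothing. The profile $\min(1,s/h)$ gives Massart's condition $|m|\ge h$. Assumption MA($\kappa$) forces $c_0\ge2$ and is equivalent to MA($\varphi$) for the profile
\begin{equation}\label{phik}
\varphi(s)=\min\Big\{1,\ \frac{c_0}{2}s^{1/\kappa},\ s+1-(2/c_0)^\kappa\Big\}.
\end{equation}
Indeed, the second term is MA($\kappa$) for the rule that differs from $f^*$ exactly on $B$. The case $B=\cX$ gives $P|m|\ge(2/c_0)^\kappa$, and the third term then follows from $1-P(B)\ge P|m|-P(|m|\1_B)$.

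Our results are the following.
\begin{enumerate}
\item For every profile and every bound on the bias, we give an explicit residual that is attained for all $M$ and $n$ and is minimax up to a factor $1+o(1)$ as $M\to\infty$. In particular, (\ref{lecue}) can be achieved with the constants $\sqrt{c_0}$ and $c_0^{\kappa/(2\kappa-1)}$ in front of its two terms, and for $\kappa>1$, $c_0>2$ neither can be lowered.
\item We find the exact residual of AEW and ERM under MA($\kappa$), $\kappa>1$. It is strictly larger. When the bias dominates, no convex combination of the dictionary does better than they do.
\item We construct one classifier that attains the minimax residual for all profiles and biases at once. This holds for both risks, and also with high probability.
\end{enumerate}

Section \ref{oracle} contains the oracle inequality, the lower bound and the comparison with AEW. Section \ref{adapt} deals with adaptation, and Section \ref{proofs} gives the proofs.

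\section{Oracle Inequality}\label{oracle}

Let $\cP(\cF,\varphi,\Delta)$ be the set of distributions that satisfy MA($\varphi$) and for which the bias of $\cF$ is at most $\Delta$. We want to compute
\[
\cR=\sup_{\cF}\ \inf_{\hat f}\ \sup_{\pi\in\cP(\cF,\varphi,\Delta)}\E\,\cE(\hat f),
\]
where $\hat f$ ranges over all real valued procedures. Define
\[
k(t)=\frac{1+t}{2}\log(1+t)+\frac{1-t}{2}\log(1-t)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)},\qquad 0\le t\le1 .
\]
This is the capacity of the binary symmetric channel with correlation $t$. It satisfies $t^2/2\le k(t)\le t^2\log2$. For $0<\rho\le\log2$, let $\Gamma(\varphi,\Delta,\rho)$ be the solution $r\in(0,1]$ of
\begin{equation}\label{gamma}
p\,k(\delta)=\rho,\qquad\text{where }p=\varphi(\Delta+r)\text{ and }\delta=r/p .
\end{equation}
For $\rho>\log 2$, put $\Gamma=r=p=\delta=1$.

By (\ref{growth}) and concavity, $\delta$ lies in $(0,1]$ and is nondecreasing in $r$. Hence $p\,k(\delta)=r\,k(\delta)/\delta$ increases continuously from $0$ to $\log2$, and its ratio to $r$ is nondecreasing. So $\Gamma$ is well defined and
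\begin{equation}\label{scale}
\Gamma(\varphi,\Delta,t\rho)\ge t\,\Gamma(\varphi,\Delta,\rho)\qquad\text{for }0<t\le1 .
\end{equation}

Equation (\ref{gamma}) has a simple reading. Suppose that on a region of mass $p$ one unknown element of $\cF$ has correlation $\delta$ with the labels. Each observation then carries $p\,k(\delta)$ nats about its index, and $\log M$ nats are needed to find it. A procedure that fails to find it has regret $r=p\delta$ and excess risk $\Delta+r$. The margin assumption limits $p$ to $\varphi(\Delta+r)$.

We now describe the procedure. For $0<T<1$, let $\lambda=\artanh T$ and consider the votes
\[
q_i=\frac{\sum_jf_j\exp\big(\lambda\sum_{l\le i}Y_lf_j(X_l)\big)}{\sum_j\exp\big(\lambda\sum_{l\le i}Y_lf_j(X_l)\big)},\qquad i=0,\dots,n .
\]
For $0\le\theta\le1$, we pass them through an odd increasing map of $[-1,1]$ onto itself, and then average:
\begin{equation}\label{proc}
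g_{T,\theta}(q)=\frac{\int_0^q\frac{1-\theta|s|}{1-T^2s^2}\,ds}{\int_0^1\frac{1-\theta s}{1-T^2s^2}\,ds},\qquad
\hat f_{T,\theta}=\frac1{n+1}\sum_{i=0}^ng_{T,\theta}\circ q_i .
\end{equation}
Averaging along the sample is the progressive mixture device \cite{cat}. Nonlinear functions of an exponentially weighted vote go back to \cite{vovk,cb}. The new ingredient is the parameter $\theta$, which matches the nonlinearity to the slope of the profile.

\begin{proposition}\label{prop}
Let $\rho\le\log2$ and let $r,p,\delta$ be given by (\ref{gamma}). Let $0<T<1$ with $T\le\delta$, and put $\theta=bT$, where $b$ is the right derivative of $\varphi$ at $\Delta+r$. Then $\theta\in[0,1]$, and for every $\cF$ and every $\pi\in\cP(\cF,\varphi,\Delta)$,
\[
\E\,\cE(\hat f_{T,\theta})\le\frac{k(\delta)}{k(T)}\,\Gamma(\varphi,\Delta,\rho).
\]
\end{proposition}

\begin{theorem}[{\bf Exact residual}]\label{main}
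Let $n\ge1$, $M\ge2$, $\Delta\ge0$, let $\varphi$ be a margin profile, and write $\Gamma=\Gamma(\varphi,\Delta,\rho)$. Then
\[
\cR\le\Gamma ,
\]
and if $\delta<1$ this bound is attained by (\ref{proc}) with $T=\delta$ and $\theta=b\delta$. Conversely, $\cR\ge\Gamma/C$ for an absolute constant $C$, and for $M\ge16$,
\[
\cR\ge\Big(1-6\sqrt{\frac{\log\log M}{\log M}}\Big)\Gamma .
\]
Both lower bounds hold for one dictionary of prediction rules that depends only on $M$.
\end{theorem}

For example, under Massart's condition with $\Delta=0$ and $\rho\le k(h)$, we get $\Gamma=h\rho/k(h)$. For comparison, the online bound of \cite{bps} yields $2h\rho/(1-\sqrt{1-h^2})$ when $|m|\equiv h$, which is twice as large as $h\to0$.

For MA($\kappa$), let $\bar r(\rho)$ be the positive root of
\[
r^2=c_0\,\rho\,(\Delta+r)^{1/\kappa}.
\]

\begin{corollary}\label{cor}
For the profile (\ref{phik}) and all values of the parameters,
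\[
\cR\le\bar r(\rho)\le\sqrt{c_0\Delta^{1/\kappa}\rho}+(c_0\rho)^{\kappa/(2\kappa-1)} .
\]
If $\kappa>1$ and $c_0>2$ are fixed, $M\to\infty$, $\rho\to0$ and $\Delta\to0$, then $\cR\sim\bar r(\rho)$.
\end{corollary}

In this regime, the second term on the right is exact when $\Delta=0$, and the first is exact when $\rho=o(\Delta^{2-1/\kappa})$.

The function $\hat f_{T,\theta}$ usually lies outside the convex hull of $\cF$. The next theorem shows that leaving the hull is necessary. A {\it convex aggregate} is a procedure $\sum_j\hat w_jf_j$, where $\hat w$ is a probability vector computed from the sample. Set
\[
K=2\Big(\frac{\kappa-1}{2\kappa-1}\Big)^{1-1/\kappa}.
\]
This number decreases from $2$ to $1$ as $\kappa$ goes from $1$ to $\infty$.

\begin{theorem}[{\bf Efficiency of AEW and ERM}]\label{aew}
Fix $\kappa>1$ and $c_0>2$, take the profile (\ref{phik}), and let $M\to\infty$, $\rho\to0$ and $\Delta\to0$.
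\begin{enumerate}
\item[(i)] The supremum of $\E\,\cE(\tilde f_n)$ over $\cF$ and $\pi\in\cP(\cF,\varphi,\Delta)$ is equivalent to $\bar r(K\rho)$. The same holds for ERM.
\item[(ii)] If moreover $\rho=o(\Delta^{2-1/\kappa})$, the minimax regret over convex aggregates is equivalent to $\bar r(K\rho)\sim\sqrt K\,\cR$.
\end{enumerate}
\end{theorem}

Thus, in the worst case, AEW needs $K$ times as many observations as the best procedure.

\section{Adaptivity to the Margin and to the Bias}\label{adapt}

The parameters $T$ and $\theta$ in Theorem \ref{main} depend on $\varphi$ and $\Delta$, and $\hat f_{T,\theta}$ is not a prediction rule. We now remove both defects. The parameter $\theta$ is easy to handle, since $g_{T,\theta}$ is a convex combination of $g_{T,0}$ and $g_{T,1}$. The parameter $T$ needs more care. A plain hold-out choice among about $\log n$ values would add $\log\log n$ to $\log M$, which spoils the constant when $n$ is very large compared with $M$. We avoid this by penalizing the distance to a pilot rule. A prediction rule is obtained by selecting a threshold on held-out data, as in \cite{mqz}.

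Let $n\ge2$ and put
\[
\eps=\tfrac18(\log M)^{-1/4},\qquad n_2=\lceil\eps n\rceil,\qquad n_1=n-n_2 .
\]
From the first $n_1$ observations, compute an ERM $f_{\hat\jmath}$ for the hinge risk, the pilot rule $F_0=\sign f_{\hat\jmath}$, and the candidates
\[
F_{T,\theta,u}=2\cdot\1_{\{\hat f_{T,\theta}>u\}}-1,\qquad T\in\{(1-\eps)^l:l\ge1\},\quad\theta\in\{0,1\},\quad u\in\mathbb Q\cap[-1,1].
\]
Let $P_{n_2}$ be the empirical measure of the last $n_2$ observations. The classifier $\hat F$ is the first candidate $F=F_{T,\theta,u}$, in a fixed enumeration, that maximizes
\begin{equation}\label{crit}
P_{n_2}\big(Y(F-F_0)\big)-\eps T\,P_{n_2}(F\ne F_0)-\frac1{\eps n_2T}.
\end{equation}
A maximizer exists, because (\ref{crit}) takes finitely many values for each $T$ and tends to $-\infty$ as $T\to0$. The classifier depends only on $\cF$ and on the sample.

\begin{theorem}\label{adaptive}
There is an absolute constant $C$ such that the following holds whenever $n\ge2$ and $2\le M\le2^n$. For all $\cF$, $\varphi$, $\Delta$, all $\pi\in\cP(\cF,\varphi,\Delta)$ and all $x>0$, with probability at least $1-e^{-x}$,
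\[
A(\hat F)\le\min_{\cF}A+\Big(1+\frac{C(1+x)}{(\log M)^{1/5}}\Big)\Gamma(\varphi,\Delta,\rho).
\]
\end{theorem}

Integrating over $x$ and using $A=2R$ for prediction rules, we obtain from Theorems \ref{main} and \ref{adaptive} the exact residual for the misclassification error.

\begin{corollary}
Let $n\ge2$ and $2\le M\le2^n$. Let $\cF$ consist of prediction rules, let $\pi$ satisfy MA($\varphi$), and suppose $\min_\cF R-R^*\le\Delta'$. Then, for an absolute constant $C$,
\[
\E R(\hat F)\le\min_\cF R+\frac12\Big(1+\frac{C}{(\log M)^{1/5}}\Big)\Gamma(\varphi,2\Delta',\rho).
\]
As $M\to\infty$, no classifier achieves a constant smaller than $1/2$ for all such $\cF$ and $\pi$, even if it knows $\varphi$ and $\Delta'$.
\end{corollary}

For fixed $M$, our results determine $\cR$ only up to an absolute constant. We do not claim that the $o(1)$ terms in Theorems \ref{main} and \ref{adaptive} have the best possible order.

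\section{Proofs}\label{proofs}

We denote by $f^\circ$ a minimizer of $A$ over $\cF$. The letter $C$ stands for absolute constants. In the first two lemmas, $\pi\in\cP(\cF,\varphi,\Delta)$ and $r,p,\delta,b$ are as in Proposition \ref{prop}.

\begin{lemma}\label{margin}
We have $0\le b\le1/\delta$. For all measurable $w:\cX\to[0,1]$ and $g:\cX\to[-1,1]$,
\begin{align}
Pw&\le p+b\big(P(|m|w)-\Delta-r\big),\label{lin}\\
P|g-f^*|&\le2p+2\,\cE(g)_+/\delta.\label{dist}
\end{align}
\end{lemma}

\noindent{\bf Proof.} By concavity, $0\le\varphi(s)\le p+b(s-\Delta-r)$ for $s\ge0$. Taking $s=0$ gives $b\le p/r$, and $b\ge0$ since $\varphi$ is nondecreasing. Apply MA($\varphi$) to $B=\{w>u\}$ and integrate over $u\in[0,1]$ to get (\ref{lin}). For (\ref{dist}), take $w=|g-f^*|/2$ and use $P(|m|w)\le A(g)-A^*\le\Delta+\cE(g)$. \qed

\medskip
The next lemma turns a logarithmic regret into a hinge regret with no loss in the constant. Write $c=\log\cosh\lambda$, so that $k(T)=\lambda T-c$.

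\begin{lemma}\label{link}
Let $T\le\delta$, $0<T<1$ and $\theta=bT$. Let $q:\cX\to[-1,1]$ be a random function independent of $(X,Y)$, and put
\[
\xi=\lambda Yf^\circ(X)-c-\log\big(1+TYq(X)\big).
\]
Then $\E\,\cE(g_{T,\theta}\circ q)\le\max\{r,\ \delta\,\E\xi/k(T)\}$.
\end{lemma}

\noindent{\bf Proof.} Let $Q=q(X)$, $G=\artanh(TQ)$ and $H=-\frac12\log(1-T^2Q^2)$. Then $0\le H\le c$ and $\log(1+TYQ)=YG-H$, so
\[
\E\xi=\lambda P(Yf^\circ)-\E[YG]-\E[c-H].
\]
Apply (\ref{lin}) to $w=1-H/c$, conditionally on $q$. The bound on the bias reads $P|m|-\Delta\le P(Yf^\circ)$. Also $\E[|m(X)|H]\ge\E[Y\sign(Q)H]$. Hence
\[
\E[c-H]\le c(p-br)+bc\,P(Yf^\circ)-b\,\E[Y\sign(Q)H].
\]
By differentiation in $Q$,
\[
G-b\sign(Q)H=T\int_0^Q\frac{1-\theta|s|}{1-T^2s^2}\,ds=(\lambda-bc)\,g_{T,\theta}(Q).
\]
Writing $\bar\cE=\E\,\cE(g_{T,\theta}\circ q)$, we conclude that $(\lambda-bc)\bar\cE\le\E\xi+c(p-br)$. Since $T\le\delta$, this gives
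\[
(\lambda-bc)(\bar\cE-r)\le\E\xi-p(\lambda\delta-c)\le\E\xi-p\,k(T).
\]
Finally, $\lambda-bc\ge\lambda-c/T=k(T)/T\ge k(T)/\delta$. Therefore
\[
\bar\cE\le r+\frac{\delta}{k(T)}\big(\E\xi-p\,k(T)\big)_+ ,
\]
which is the claim because $r=p\delta$. \qed

\medskip\noindent{\bf Proof of Proposition \ref{prop}.} Lemma \ref{margin} gives $\theta\in[0,1]$. Add an independent observation $(X_{n+1},Y_{n+1})$, and set
\[
\xi_i=\lambda Y_if^\circ(X_i)-c-\log\big(1+TY_iq_{i-1}(X_i)\big).
\]
Let $W_i$ be the denominator of $q_i$, defined by the same formula for $i=n+1$. Since $e^{\lambda v}\le e^c(1+Tv)$ on $[-1,1]$, we have
\[
W_i\le W_{i-1}\,e^c\big(1+TY_iq_{i-1}(X_i)\big).
\]
Moreover $W_0=M$ and $\log W_{n+1}\ge\lambda\sum_{i\le n+1}Y_if^\circ(X_i)$. Therefore
\begin{equation}\label{tele}
\sum_{i=1}^{n+1}\xi_i\le\log M .
\end{equation}
Apply Lemma \ref{link} to $q=q_I$, where $I$ is uniform on $\{0,\dots,n\}$ and independent of everything else. By (\ref{tele}), $\E\xi\le\rho=p\,k(\delta)$. The result follows because $\cE$ is affine. \qed

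\medskip
The lower bounds rest on a standard change of measure from the theory of random codes (cf.\ \cite{hv}).

\begin{lemma}\label{ident}
Let $\Prob_0,\dots,\Prob_M$ be laws of the sample, with $L_j=d\Prob_j/d\Prob_0$. Assume that the law of $L_j$ under $\Prob_j$ is the same for all $j\ge1$. If $\hat w_j\ge0$ are statistics with $\sum_j\hat w_j\le1$, then
\[
\frac1M\sum_{j=1}^M\E_j\hat w_j\le\frac1{\log M}+\Prob_1\Big(L_1>\frac M{\log M}\Big).
\]
\end{lemma}

\noindent{\bf Proof.} Average over $j$ the bound $\E_j\hat w_j\le\frac M{\log M}\E_0\hat w_j+\Prob_j(L_j>\frac M{\log M})$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{main}.} {\it Upper bound.} If $\rho>\log2$, use the zero function. Otherwise apply Proposition \ref{prop} with $T=\delta$, or with $T\uparrow1$ if $\delta=1$.

{\it The distributions.} We combine a random dictionary, as in \cite{cb}, with the observation that a Bayes rule on a huge support looks like noise \cite{kaa,bu}. Identify a countable subset of $\cX$ with
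\[
\{x_0\}\cup\big(\{-1,1\}^M\times\mathbb N\times\{-1,1\}\big).
\]
Put $f_j(z,i,v)=z_j$, and $f_j=1$ elsewhere. Fix $\rho'\le\rho$. In this proof, $r,p,\delta$ are the values associated with $\rho'$, so that $p\,k(\delta)\le\rho'$. Let $h=\min\{1,(\Delta+r)/p\}$, and note that $h\ge\delta$.

For $j\le M$, $N\ge1$ and $\sigma\in\{-1,1\}^N$, define $\pi_{j,\sigma}$ as follows. With probability $1-p$, $(X,Y)=(x_0,1)$. Otherwise the point is called {\it active}, and
\[
X=(Z,I,\sigma_I\tau),\qquad Y=Z_j\tau\tau' .
\]
Here $Z$ is uniform on $\{-1,1\}^M$, $I$ is uniform on $\{1,\dots,N\}$, and $\tau,\tau'$ are signs with means $\delta/h$ and $h$. These four variables are independent.

On active points $|m|=h$. Thus $A(f_j)=p-r$ and $A(f_j)-A^*=ph-r\le\Delta$. Next, $\varphi(hp)\ge p$, by the definition of $p$ if $h<1$ and by (\ref{growth}) if $h=1$. By concavity, $\varphi(hp')\ge p'$ for $0\le p'\le p$, and then (\ref{growth}) gives $\varphi(hp'+1-p)\ge p'+1-p$. These two inequalities are MA($\varphi$) for sets without and with $x_0$. Hence $\pi_{j,\sigma}\in\cP(\cF,\varphi,\Delta)$.

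{\it Reduction.} Let $\hat f$ be a procedure with values in $[-1,1]$, and write $\hat f(z,i,v)=\hat f_0(z,i)+v\hat f_1(z,i)$. Denote by $\langle\cdot\rangle$ the average over uniform $(z,i)$, and let $\hat c_j=\langle z_j\hat f_0\rangle$. Under $\pi_{j,\sigma}$,
\[
\cE(\hat f)\ge A(\hat f)-A(f_j)\ge r-r\hat c_j-ph\,\langle\sigma_iz_j\hat f_1\rangle .
\]
By Bessel's inequality, $\sum_j\hat c_j^2\le1$. Now draw $j$ and $\sigma$ uniformly. Given $j$ and the sample, the signs $\sigma_i$ with unobserved indices remain centered. So the last term has mean at most $n/N$ in absolute value.

Let $\Prob_j$ be the law of $n$ independent draws from the average of $\pi_{j,\sigma}$ over $\sigma$. Under $\Prob_j$, an active point is uniform and $\E[Y|X]=\delta Z_j$. Given $j$, the law of the sample agrees with $\Prob_j$ on the event that no index $I$ is repeated. The two laws are therefore within $n^2/N$ in total variation. Letting $N\to\infty$, we get
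\begin{equation}\label{red}
\cR\ge r(1-\sqrt\omega\,),
\end{equation}
where $\omega$ is any bound on $\frac1M\sum_j\E_j\hat w_j$ valid for all $N$ and all statistics $\hat w_j\ge0$ with sum at most $1$.

{\it Bounds on $\omega$.} Let $\Prob_0$ be the law under which active labels are fair coins. Then $L_j=\prod(1+\delta Y_iZ_{ij})$, where the product is over active observations. For $0<s\le1$,
\[
\E_1L_1^s\le\exp\big(np(\Lambda(s)-1)\big),\qquad \Lambda(s)=\tfrac12\big[(1+\delta)^{1+s}+(1-\delta)^{1+s}\big].
\]
We have $\Lambda(0)=1$ and $\Lambda'(0)=k(\delta)$. On $[0,1]$,
\[
\Lambda''\le\tfrac12\big[(1+\delta)^2\log^2(1+\delta)+(1-\delta)\log^2(1-\delta)\big]\le\tfrac32\delta^2\le3k(\delta).
\]
Hence $\E_1L_1^s\le\exp((s+2s^2)n\rho')$.

Let $M\ge16$ and $s=\sqrt{\log\log M/\log M}$. Assume $s<1/6$, and take $\rho'=(1-4s)\rho$. Then $\E_1L_1^s\le M^{s-2s^2}$, and Markov's inequality gives
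\[
\Prob_1(L_1>M/\log M)\le(\log M)^{s-2}\le1/\log M .
\]
By Lemma \ref{ident} we can take $\omega=2/\log M\le4s^2$. Then (\ref{red}) and (\ref{scale}) yield $\cR\ge(1-2s)(1-4s)\Gamma\ge(1-6s)\Gamma$.

For any $M\ge2$, take instead $\rho'=1/(8n)$. The Kullback divergence of $\Prob_j$ from $\Prob_0$ is $np\,k(\delta)\le1/8$. By Pinsker's inequality we can take $\omega=1/M+1/4\le3/4$. Thus $\cR\ge(1-\sqrt3/2)\Gamma/(8\log M)>0$. This covers the case $s\ge1/6$. Using it for bounded $M$, and the previous bound for large $M$, we get $\cR\ge\Gamma/C$. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor}.} Let $r=\Gamma$. From $k(\delta)\ge\delta^2/2$ we get $r^2\le2p\rho\le c_0\rho(\Delta+r)^{1/\kappa}$, so $r\le\bar r$. Put $r_0=(c_0\rho)^{\kappa/(2\kappa-1)}$. Then $\bar r\ge r_0$, and so
\[
\bar r^2\le c_0\rho\Delta^{1/\kappa}+c_0\rho\,\bar r^{1/\kappa}\le c_0\rho\Delta^{1/\kappa}+r_0\bar r .
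\]
This gives the second inequality.

In the asymptotic regime, $r\to0$. Hence eventually $p=\frac{c_0}2(\Delta+r)^{1/\kappa}$, and $\delta\le r^{1-1/\kappa}\to0$. It follows that $r^2\sim c_0\rho(\Delta+r)^{1/\kappa}$. Since $u\mapsto u/(\Delta+u)^{1/\kappa}$ is nondecreasing, $r\sim\bar r$. Theorem \ref{main} concludes. \qed

\medskip\noindent{\bf Proof of Theorem \ref{aew}.} With $\psi(u)=(2u/c_0)^\kappa$, assumption MA($\kappa$) reads $P(|m|\1_B)\ge\psi(P(B))$. For $D>0$, define $a$ by $\psi(a)=\frac{2\kappa-1}{\kappa-1}D$, and let $q(u)=\psi'(u)/\psi'(a)=(u/a)^{\kappa-1}$ on $[0,a]$. Direct integration gives
\begin{equation}\label{ints}
\int_0^a\psi'(1-q)=D,\qquad V(D):=\int_0^a(1-q^2)=\frac{2\kappa-2}{2\kappa-1}\,a=\frac{Kc_0}2D^{1/\kappa}.
\end{equation}
So $r_K=\bar r(K\rho)$ solves $r_K^2=2\rho V(\Delta+r_K)$. We have $r_K\to0$ and
\begin{equation}\label{small}
\sqrt{2\rho/V(\Delta+r_K)}=r_K/V(\Delta+r_K)=O(r_K^{1-1/\kappa})\to0 .
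\end{equation}

{\it A variance bound.} We claim that $P(1-g^2)\le V(D)$ whenever $|g|\le1$ and $A(g)-A^*\le D$. With $v=|g-f^*|$ and $\mu=1/\psi'(a)$,
\[
1-g^2=2v-v^2\le2\mu|m|v+(1-\mu|m|)_+^2 .
\]
The first term has mean at most $2\mu D=\int_0^a2q(1-q)$. For $t>0$, MA($\kappa$) applied to $\{|m|<t\}$ gives
\[
P(t-|m|)_+\le\sup_{u\ge0}\,(tu-\psi(u))=\int_0^\infty(t-\psi'(u))_+\,du .
\]
Integrating over $t\in[0,1/\mu]$ shows that the second term has mean at most $\int_0^a(1-q)^2$. The two bounds add up to $V(D)$.

{\it Upper bound.} Let $\tilde f=\sum_jw_jf_j$ be AEW or ERM. In both cases $P_n(Y\tilde f)\ge P_n(Yf^\circ)-\rho$; for AEW this is Proposition 1 of \cite{lec06}. We bound the selection bias in the manner of \cite{rz}. Let $\nu_j=\E w_j$, $\bar f=\sum_j\nu_jf_j$ and $U_j=Y(f_j-\bar f)$. The expected regret is $\bar\cE=\cE(\bar f)$, and we may assume $\bar\cE\ge r_K$. Put $V=V(\Delta+\bar\cE)$. Then
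\[
\sum_j\nu_jPU_j=0,\qquad \sum_j\nu_jPU_j^2\le P(1-\bar f^2)\le V .
\]
For $s>0$, Jensen's inequality gives $\E\max_j(sP_nU_j-\log Pe^{sU_j})\le\rho$. Also $\log Pe^{sU_j}\le sPU_j+\frac12s^2e^{2s}PU_j^2$, because $|U_j|\le2$. Hence
\[
\bar\cE\le\rho+\E\sum_jw_jP_nU_j\le\rho+\frac\rho s+\frac s2e^{2s}V .
\]
Take $s=\sqrt{2\rho/V}$, which tends to $0$ uniformly by (\ref{small}). We obtain $\bar\cE^2\le(1+o(1))\,2\rho V(\Delta+\bar\cE)$. As $u/V(\Delta+u)$ is nondecreasing, $\bar\cE\le(1+o(1))r_K$. This proves the upper bounds in (i) and (ii).

{\it The distributions for the lower bounds.} Fix $\alpha\in(0,1/2)$. For (i), take $D=\Delta+r'$ with $r'=(1-\alpha)r_K$. For (ii), where $r_K=o(\Delta)$, take $D=(1-\alpha)\Delta$. Put
\[
V=V(D),\qquad \beta=\sqrt{2(1-\alpha/2)\rho/V}.
\]
Then $a\to0$ and $\psi'(a)\to0$, and $\beta\to0$ by (\ref{small}).

Embed $\{x_0\}\cup([0,a]\times\{-1,1\}^M)$ measurably in $\cX$. With probability $1-a$, let $(X,Y)=(x_0,1)$. Otherwise let $X=(S,Z)$, where $S$ is uniform on $[0,a]$ and, given $S$, the $Z_j$ are independent with mean $q=q(S)$. At $x_0$ we set $Z_j=q=1$. Away from $x_0$, let
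\[
m=m_0\quad\text{under }\Prob_0,\qquad m=m_0+\beta(Z_j-q)\quad\text{under }\Prob_j ,
\]
where $m_0=\psi'(S)$ for (i) and $m_0=\psi'(S)+2\beta$ for (ii).

Whenever $m\ge\psi'(S)$, we have $f^*=1$, and MA($\kappa$) holds eventually. Indeed, a set $B$ avoiding $x_0$ has $P(|m|\1_B)\ge\int_0^{P(B)}\psi'=\psi(P(B))$. A set containing $x_0$ has $P(|m|\1_B)\ge1-a\ge\psi(1)$, because $c_0>2$.

The ratio $L_1$ is a product of $n$ copies of $1+\zeta$, where $\zeta=\beta Y(Z_1-q)/(1+Ym_0)$ away from $x_0$ and $\zeta=0$ at $x_0$. Here $\zeta\to0$ uniformly, $\E_0\zeta=0$ and $\E_0\zeta^2\sim\beta^2V$. With $s=\alpha/2$, a Taylor expansion gives
\[
\E_1L_1^s=\big(\E_0(1+\zeta)^{1+s}\big)^n\le\exp\Big((1+o(1))\frac{s(1+s)}2n\beta^2V\Big)=M^{s-s^3+o(1)} .
\]
By Markov's inequality,
\begin{equation}\label{tail}
\Prob_1(L_1>M/\log M)\to0 .
\end{equation}

{\it Lower bound in (ii).} Let $f_j=Z_j$. Under $\Prob_j$ we have $m\ge\psi'(S)$. By (\ref{ints}), $A(f_j)-A^*\le D+2\beta a$, and this is eventually at most $\Delta$, since $\beta a=O(r_K)=o(\Delta)$. For $l\ne j$, $A(f_l)-A(f_j)=\beta V$. So a convex aggregate has expected regret $\beta V(1-\E_j\hat w_j)$. By Lemma \ref{ident} and (\ref{tail}), the average of this over $j$ is $(1-o(1))\beta V\ge(1-\alpha-o(1))r_K$. Now let $\alpha\to0$.

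{\it Lower bound in (i).} The data now follow $\Prob_0$. Let $f_j=Z_j$ for $j<M$, and $f_M=q+(1-q)r'/D$. By (\ref{ints}), $f_M$ has excess risk $\Delta$, and every other $f_j$ has excess risk $\Delta+r'$. It suffices to show that the weight of $f_M$ tends to $0$ in probability.

Since $V\ge(1-\alpha)V(\Delta+r_K)$, we have $\beta V\ge\sqrt{1+\alpha/2}\;r'$. Thus $d=(\beta V-r')/3$ is of the same order as $\beta V$. In particular $d^2\asymp a(\log M)/n$ and $nd\to\infty$. Under $\Prob_0$, the variable $P_n(Y(f_M-q))$ has mean $r'$ and variance at most $a/n$. So it is at most $r'+d$ with probability tending to $1$. Consider the events
\[
E_j=\{P_n(Y(Z_j-q))\ge r'+2d\}.
\]
Under $\Prob_1$, the variable $P_n(Y(Z_1-q))$ has mean $\beta V=r'+3d$ and variance at most $4a/n$. So $\Prob_1(E_1)\to1$.

Let $W$ denote the sample with the coordinates $Z$ removed. Since $\E_0[L_1|W]=1$, the variable $W$ has the same law under $\Prob_0$ and $\Prob_1$, and
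\[
\Prob_0(E_1|W)\ge\frac{\log M}M\,\Prob_1\big(E_1\cap\{L_1\le M/\log M\}\,\big|\,W\big).
\]
By (\ref{tail}), the right side exceeds $(\log M)/(2M)$ with probability tending to $1$. Under $\Prob_0$ and given $W$, the events $E_j$ are independent and equally likely. Hence some $E_j$ with $j<M$ occurs with probability tending to $1$. On the intersection of these events, ERM does not select $f_M$, and AEW gives it weight at most $e^{-nd}$. The expected regret is therefore $(1-o(1))r'$. Let $\alpha\to0$. \qed

\medskip
For Theorem \ref{adaptive} we need a maximal inequality. It is proved by symmetrization with an offset, as in \cite{lrs}.

\begin{lemma}\label{chain}
Let $\mathcal B$ be a countable family of measurable subsets of $\cX$, totally ordered by inclusion. Let $\chi(x,y)$ be measurable with $|\chi|\le2$, let $0<a\le1$, and let $Q$ be $P$ or $P_N$. Then
\[
S=\sup_{B\in\mathcal B}\big[(P_N-P)(\chi\1_B)-aQ(B)\big]
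\]
satisfies $\E\exp(NaS/36)\le2$.
\end{lemma}

\noindent{\bf Proof.} Put $\zeta=\chi+a/2$ if $Q=P$, and $\zeta=\chi-a/2$ otherwise. The bracket equals $(P_N-P)(\zeta\1_B)-\frac a2(P_N+P)(B)$. Replace $P$ by the empirical measure of an independent sample, using Jensen's inequality. Then exchange the two samples according to independent fair signs $\sigma_i$, and use the Cauchy--Schwarz inequality. This gives
\[
\E e^{NaS/36}\le\E e^{aW/18},\qquad W=\sup_B\sum_i(\sigma_i\zeta_i-a/2)\1_B(X_i).
\]
Given the sample, $W$ is at most the largest partial sum of the independent variables $\sigma_i\zeta_i-a/2$, taken in a suitable order. Since $|\zeta_i|\le3$, each satisfies $\E\exp\big(\frac a9(\sigma_i\zeta_i-a/2)\big)\le1$. The maximal inequality for nonnegative supermartingales gives $\Prob(W>z)\le e^{-az/9}$ for $z>0$. Hence $\E e^{aW/18}\le2$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{adaptive}.} Let $r,p,\delta,b$ be as in Proposition \ref{prop}, and put $\ell=x+\log(1/\eps)\ge1$. We use the facts
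\[
\eps<\tfrac17,\qquad n_1\ge\tfrac n2,\qquad n_1+1\ge(1-\eps)n,\qquad \rho\le r\delta,\qquad \frac1{\eps^3\log M}=8^4\eps .
\]
We also use the following standard consequence of the bound $e^{-u}\le1-u+u^2$ for $|u|\le1$. If $(\xi_i)$ is an adapted sequence, $s>0$ and $|s\xi_i|\le1$, then with probability at least $1-e^{-x}$,
\begin{equation}\label{free}
\sum_i\E_{i-1}\xi_i\le\sum_i\xi_i+s\sum_i\E_{i-1}\xi_i^2+\frac xs .
\end{equation}
Here $\E_{i-1}$ is the conditional expectation given the past.

{\it Step 1: a good aggregate.} Choose a grid point $T_*\in[(1-\eps)\delta,\delta]$. The series for $k$ gives
\[
k(\delta)-k(T_*)\le\delta^2\big(k(1)-k(1-\eps)\big)\le\delta^2\,\frac\eps2\log\frac{2e}\eps ,
\]
so $k(\delta)/k(T_*)\le1+C\eps\log(1/\eps)$. Let $g=g_{T_*,bT_*}$, and let $\bar g=\hat f_{T_*,bT_*}$ be built from the first $n_1$ observations. Define $\xi_1,\dots,\xi_{n_1+1}$ as in the proof of Proposition \ref{prop}, with $T=T_*$.

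Since $\lambda Yf^*-c=\log(1+T_*Yf^*)$, each $\xi_i$ has the form
\[
\lambda Y(f^\circ-f^*)+\log(1+T_*Yf^*)-\log(1+T_*Yq),\qquad q=q_{i-1}(X_i).
\]
As $T_*\le1-\eps$, we get $|\xi_i|\le(T_*/\eps)(|f^\circ-f^*|+|q-f^*|)\le4/\eps$. On $[0,1)$, the derivative of $g$ is $1-s$ times a nondecreasing function of $s$. Hence $1-g(q)\ge(1-q)^2$ for $q\in[0,1]$. Since $g$ is odd, it follows that $(q-f^*)^2\le4|g(q)-f^*|$ for all $q\in[-1,1]$. Thus
\[
\xi_i^2\le8(T_*/\eps)^2\big(|f^\circ-f^*|+|g(q)-f^*|\big).
\]
The quantity $|g-f^*|=1-gf^*$ is affine in $g$. So by (\ref{dist}), the average of the $\E_{i-1}\xi_i^2$ is at most $16(T_*/\eps)^2(2p+\cE(\bar g)_+/\delta)$. Now (\ref{tele}) and (\ref{free}) with $s=\eps^3/32$ give, with probability at least $1-e^{-x}$,
\[
\frac1{n_1+1}\sum_i\E_{i-1}\xi_i\le\frac{(1+C\eps x)\rho}{1-\eps}+\eps\,k(T_*)\big(2p+\cE(\bar g)_+/\delta\big).
\]
Apply Lemma \ref{link} to $q_I$, conditionally on the sample. We obtain $\cE(\bar g)\le(1+C\eps\ell)r+\eps\,\cE(\bar g)_+$. Hence, using (\ref{dist}) again,
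\begin{equation}\label{s1}
\cE(\bar g)\le(1+C\eps\ell)r,\qquad P|\bar g-f^*|\le C\ell p .
\end{equation}

{\it Step 2: the pilot rule.} The variable $U_j=Y(f^\circ-f_j)$ has mean $\cE(f_j)$. By (\ref{dist}), $PU_j^2\le8p+4\cE(f_j)/\delta$. Apply (\ref{free}) with $s=\delta/8$ on the first subsample, with a union bound over $j$. The empirical mean of $U_{\hat\jmath}$ is nonpositive, so with probability at least $1-e^{-x}$,
\[
\cE(f_{\hat\jmath})\le r+\tfrac12\cE(f_{\hat\jmath})+\frac{8(x+\log M)}{n_1\delta}.
\]
Thus $\cE(f_{\hat\jmath})\le C\ell r$, and by (\ref{dist}),
\begin{equation}\label{s2}
P|F_0-f^*|\le2P|f_{\hat\jmath}-f^*|\le C\ell p .
\end{equation}

{\it Step 3: the maximum of the criterion is large.} From now on we condition on the first subsample. Let $\hat C$ be the maximum of (\ref{crit}). This maximum is unchanged if real thresholds are allowed. The function $\bar g$ is a convex combination of $\hat f_{T_*,0}$ and $\hat f_{T_*,1}$. Average (\ref{crit}) at $T=T_*$ over $\theta$ with the corresponding weights, and over $u$ uniform on $[-1,1]$. Since $\1_{\{F\ne F_0\}}=(1-FF_0)/2$ is affine in $F$, we get
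\[
\hat C\ge P_{n_2}\zeta-\frac1{\eps n_2T_*},\qquad \zeta=Y(\bar g-F_0)-\frac{\eps T_*}2|\bar g-F_0| .
\]
Here $|\zeta|\le3$ and $\zeta^2\le\frac92|\bar g-F_0|$. By (\ref{free}) with $s=\eps\delta$, with probability at least $1-e^{-x}$,
\begin{equation}\label{s3}
\hat C\ge P\big(Y(\bar g-F_0)\big)-5\eps\delta\,P|\bar g-F_0|-\frac{x+2}{\eps n_2\delta}.
\end{equation}

{\it Step 4: no candidate is overrated.} For fixed $(T,\theta)$, the set $\{F_{T,\theta,u}\ne F_0\}$ is the disjoint union of
\[
\{F_0=1,\ \hat f_{T,\theta}\le u\}\quad\text{and}\quad\{F_0=-1,\ \hat f_{T,\theta}>u\}.
\]
As $u$ varies, each of these runs through a totally ordered family. Apply Lemma \ref{chain} to both families, with $\chi=-2yF_0(x)$ and $a=\eps\max(T,\delta)$. Take $Q=P_{n_2}$ if $T\ge\delta$, and $Q=P$ otherwise.

Let $z_T=\log(1/\eps)+|\log(T/\delta)|$, so that $\sum_Te^{-z_T}\le2$. By Markov's inequality and a union bound, with probability at least $1-16e^{-x}$, all candidates $F=F_{T,\theta,u}$ satisfy
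\[
(P_{n_2}-P)\big(Y(F-F_0)\big)\le\eps TP_{n_2}(F\ne F_0)+\eps\delta P(F\ne F_0)+\frac{72(x+z_T)}{\eps n_2\max(T,\delta)} .
\]
The last term is at most $\frac1{\eps n_2T}+\frac{C\ell}{\eps n_2\delta}$. For $T\ge\delta$ this follows from $\log(T/\delta)\le T/\delta$. For $T<\delta$ it follows from $72\log(\delta/T)\le\delta/T+C$. Applied to the selected candidate, this gives
\begin{equation}\label{s4}
\hat C\le P\big(Y(\hat F-F_0)\big)+\eps\delta P(\hat F\ne F_0)+\frac{C\ell}{\eps n_2\delta}.
\end{equation}

{\it Conclusion.} We have $1/(\eps n_2\delta)\le r/(\eps^2\log M)\le C\eps r$. By (\ref{dist}) and (\ref{s2}),
\[
\delta P(\hat F\ne F_0)\le\cE(\hat F)_++C\ell r .
\]
Compare (\ref{s3}) with (\ref{s4}), and use (\ref{s1}) and (\ref{s2}). With probability at least $1-19e^{-x}$,
\[
\cE(\hat F)\le(1+C\eps\ell)r+\eps\,\cE(\hat F)_+ ,
\]
so $\cE(\hat F)\le(1+C\eps\ell)r$. It remains to replace $x$ by $x+\log19$ and to note that $\eps\log(1/\eps)\le C(\log M)^{-1/5}$. \qed

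\end{document}
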